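# Bouncing-Ball Resonances and the Excess Localization of Eigenfunctions in the Stadium Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Husimi inverse participation ratio (IPR) of stadium eigenstates exceeds its random-matrix value even after the bouncing-ball states are removed. The excess has been attributed to symmetry lines, which contribute at order $k^{-1/2}$ at wavenumber $k$. We show that bouncing-ball resonances, including those mixed with chaotic states, contribute more. For most slight horizontal stretchings of any stadium we prove the following, with no statistical assumption. After an arbitrary fraction $f$ of the states is deleted, $k^{-3/4}\lesssim f\ll k^{-1/2}$, a thin strip of phase space still contributes at least $c/(kf)$ to the mean IPR. At the lower end of this range the contribution is at least of order $k^{-1/4}$, and the mean square IPR diverges at least as $k^{1/4}$. Under a random-matrix hypothesis for the chaotic background we then derive the full distribution of bouncing-ball weights. It is governed by an arcsine law, and no fixed cut on the weight removes the $k^{-1/4}$ excess.

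## I. Introduction

In the random-wave picture of chaotic eigenfunctions, every high-lying state has nearly the same IPR. Bies, Kaplan, Haggerty and Heller [1] tested this in the stadium. They found more localization than the predicted value 2.16, even after discarding the bouncing-ball states. They concluded that symmetry lines contribute $O(k^{-1/2})$ to the mean IPR and scars $O(k^{-1})$, and they left open whether other mechanisms exist. Later work has refined the theory of symmetry lines and short-time recurrences [2,3] and has studied the distribution of localization measures numerically [4].

The bouncing-ball states have their own literature. Tanner [5] and Bäcker, Schubert and Stifter [6] predicted that they form a fraction of order $k^{-1/2}$ of the spectrum. Löck, Bäcker and Ketzmerick [7] estimated their coupling to chaotic states. Kaplan and Heller [8] argued that marginally stable orbits can make the IPR grow in Sinai-type systems. On the rigorous side, Hassell [9] proved that almost every stadium has eigenfunctions that fail to equidistribute. Li and Zworski [10] recently obtained, for almost every horizontal stretching, a sequence of eigenfunctions concentrating in the rectangle. These two theorems concern subsequences and give no power law for spectral averages.

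Here we ask whether the bouncing-ball states can be separated from the others at all, as the analysis in [1] requires. Section II sets up the problem and proves an estimate in the endcap. Section III proves a lower bound on all moments of the IPR that survives the deletion of an arbitrary set of states of prescribed size. Section IV derives the distribution of bouncing-ball weights and the resulting leading correction to the mean IPR. Sections II and III are rigorous. Section IV is a derivation from a stated hypothesis.

Averaging over a parameter is Hassell's idea. The interface response function, the complex stretching and the use of harmonic measure come from [10]. Our additions to that method are a power-law estimate, uniform over many resonances, and a bound on the level density at the scale of the level spacing.

## II. Method

The stadium has straight walls of length $2a$ and endcaps of radius 1; Ref. [1] takes $a=1$. We write $E=k^2$ and consider even-even states. These live on the quarter billiard $-a<x<1$, $0<y<h(x)$, where $h=1$ in the rectangle $x<0$ and $h=\sqrt{1-x^2}$ in the cap. They vanish on the wall $y=h(x)$ and obey Neumann conditions on the two axes.

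Stretching the billiard horizontally by $s=\lambda^{-1/2}$ gives, in the original coordinates, the operator $H$ with quadratic form $\lambda A+B$, where
$$A(u,w)=(\partial_xu,\partial_xw),\qquad B(u,w)=(\partial_yu,\partial_yw).$$
Its normalized real eigenfunctions are $u_i$, with $E_i=k_i^2$. We denote by $\langle\cdot\rangle_\lambda$ the uniform average over $1-\eta\le\lambda\le1$, where $\eta\le1/4$. For small $\eta$ all these billiards are ergodic [11], although the proofs do not use this. The symbol $\lesssim$ hides constants independent of $k$, $\eta$ and the quantum numbers.

### A. Surface wavefunctions

Let $\phi_i(q)$ be the normal derivative of the normalized eigenfunction of the full billiard, whose perimeter is $P$. As in [1], put
$$Z_i(q,p)=\int\phi_i(q')\,G(q'-q)\,e^{-ip(q'-q)}dq',\qquad G(r)=(\pi\sigma^2)^{-1/4}e^{-r^2/2\sigma^2},$$
with $\sigma=\sigma_0k_i^{-1/2}$. The IPR is
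$$I_i=2Pk_i\,\frac{\int|Z_i|^4\,dq\,dp}{\left(\int|Z_i|^2\,dq\,dp\right)^2},\tag{1}$$
where the integrals run over $0<q<P$, $|p|<k_i$. Rellich's identity $\oint(\mathbf r\cdot\hat{\mathbf n})\phi_i^2\,dq=2k_i^2$ gives
$$\int|Z_i|^2\,dq\,dp\le2\pi\|\phi_i\|^2\lesssim k_i^2.\tag{2}$$

Let $\Sigma$ be the strip in which $q$ lies on a straight wall and $|p|<1/\sigma$. Define $I_i^\Sigma\le I_i$ by restricting the numerator of Eq. (1) to $\Sigma$. The strip is a fraction $O(k^{-1/2})$ of phase space. Random waves, with or without symmetry lines, therefore give $I_i^\Sigma=O(k^{-1/2})$ on average.

### B. The threshold channel

The transverse modes, or channels, of the rectangle are $e_j=\sqrt2\cos\nu_jy$, with $\nu_j=\pi(j-\frac12)$. The bouncing-ball trial states are
$$\Phi_{nm}=\sqrt{2/a}\,\cos\kappa_m(x+a)\,e_n(y),\qquad\kappa_m=\pi(m-\tfrac12)/a,$$
extended by zero to the cap. Their energies are $E_{nm}=\nu_n^2+\lambda\kappa_m^2$.

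Fix $n$ large and write $\nu=\nu_n$. We separate channel $n$ of the rectangle from the *rest* of the billiard. The rest space $\mathcal R$ consists of functions that

- are $H^1$ in the rectangle and in the cap, and vanish on the wall;
- have no $e_n$ component in the rectangle;
- are continuous across $x=0$ in every other channel.

For $u\in\mathcal R$ let $\ell(u)=\int u(0^+,y)e_n(y)\,dy$. A function in the form domain of $H$ is then $u+g(x)e_n$, with $u\in\mathcal R$ and $g(0)=\ell(u)$.

The response of the rest at energy $\zeta$ is $W=\ell(U)$, where $U\in\mathcal R$ solves
$$\lambda A(U,v)+B(U,v)-\zeta(U,v)=\ell(\bar v)\qquad\text{for all }v\in\mathcal R.\tag{3}$$

### C. An estimate in the endcap

A vertical ray cannot remain vertical after hitting the cap. Lemma 1 is a quantitative form of this fact. Call a real $w\in\mathcal R$ *admissible* if it vanishes near $x=0$.

**Lemma 1.** *Let $u\in\mathcal R$ satisfy*
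$$\|\partial_xu\|\le N,\qquad|B(u,w)-\nu^2(u,w)|\le N\left(\|\partial_xw\|+\sqrt\nu\,\|w\|\right)\tag{4}$$
*for all admissible $w$. Then $\|u\|^2\lesssim N^2/\nu$ and $|\ell(u)|^2\lesssim N^2/\sqrt\nu$.*

*Proof.* The second bound follows from the first, since $|\ell(u)|^2\le2\|u\|\,\|\partial_xu\|$. We may take $u$ real.

Divide $(-a,0)$ and $(0,1)$ into cells $J$ of length comparable to $\delta$. Let $\rho_J(x)$ be a smooth bump inside $J$ with $\int\rho_J=\delta$, $|\rho_J|\lesssim1$ and $|\rho_J'|\lesssim1/\delta$. Let $h_J$ be the minimum of $h$ on $J$. Define
$$g_J(y)=\delta^{-1}\!\int\rho_Ju\,dx\quad(0<y<h_J),\qquad S^2=\delta\sum_J\|g_J\|^2.$$
Every horizontal line above $h_J$ meets the wall within the cell. Poincaré's inequality in $x$ thus gives, on any union of cells,
$$\|u\|\lesssim S+\delta\|\partial_xu\|.\tag{5}$$
In this proof we take $\delta=\nu^{-1/2}$.

In the rectangle, use $w=\sum_J\rho_J\sum_{j\ne n}\operatorname{sgn}(j-n)(g_J,e_j)e_j$. Since $|\nu_j^2-\nu^2|\ge\pi\nu$, Eq. (4) gives $\nu S^2\lesssim N\sqrt\nu\,S$, as required.

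In the cap, first omit the $R$ cells at each end, where $R$ is a large constant. On each remaining cell $h$ is comparable to $h_J$, $|h'|$ is comparable to a constant $d$, and $|h''/h'|\lesssim1/\delta$. Extend $g=g_J$ by zero and put
$$V(y)=-\nu^{-1}\int_0^y\sin\nu(y-y')\,g(y')\,dy'.$$
Then $V''+\nu^2V=-g$ and $V'(0)=0$. For $y\ge h_J$ we have $V=\operatorname{Re}(\alpha e^{i\nu y})$. Both $|V|$ and $|\alpha|$ are at most $\|g\|/\nu$.

We cancel $V$ on the wall with a boundary layer. For a small constant $\epsilon$, set
$$r=e^{i\nu h(x)-\beta(h(x)-y)},\qquad\beta=\nu\,\frac{2\vartheta+i(\vartheta^2-1)}{1+\vartheta^2},\qquad\vartheta=\epsilon d^2.$$
Direct calculation gives
$$\partial_xr=-h'(\beta-i\nu)r,\qquad(\partial_y^2+\nu^2)r=-\frac{\beta+i\nu}{h'}\,\partial_xr,$$
$$\frac{|\beta+i\nu|^2}{\operatorname{Re}\beta}=2\nu\vartheta,\qquad\frac{|\beta-i\nu|^2}{\operatorname{Re}\beta}=\frac{2\nu}{\vartheta}.\tag{6}$$
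Let $\chi(y)$ rise smoothly from 0 at $h_J/4$ to 1 at $h_J/2$. The function $w_J=\rho_J[V-\operatorname{Re}(\alpha\chi r)]$ is admissible. By Eq. (6),
$$\|\partial_xw_J\|+\sqrt\nu\,\|w_J\|\lesssim(\epsilon\nu)^{-1/2}\delta^{1/2}\|g\|.\tag{7}$$
Integration by parts in $y$ gives
$$B(u,w_J)-\nu^2(u,w_J)=\delta\|g\|^2+\operatorname{Re}\,\alpha\!\int u\,\rho_J\,(\partial_y^2+\nu^2)(\chi r).\tag{8}$$

In the last integral, the part without derivatives of $\chi$ equals $(\beta+i\nu)\int\chi r\,\partial_x(u\rho_J/h')$, because $u$ vanishes on the wall. By Eq. (6), its contribution to Eq. (8) is
$$\lesssim\sqrt\epsilon\,\delta^{1/2}\|g\|\left(\delta\|\partial_xu\|_J+\|u\|_J\right).$$
The part with derivatives of $\chi$ contributes
$$\lesssim h_J^{-1/2}e^{-h_J\operatorname{Re}\beta/2}\,\delta^{1/2}\|g\|\,\|u\|_J.$$
For $d\le1$ we have $h_J\gtrsim1$ and $\operatorname{Re}\beta\gtrsim\epsilon R^2$. For $d\ge1$ we have $h_J\gtrsim\nu^{-1/4}$ and $h_J\operatorname{Re}\beta\gtrsim\epsilon\nu h_J^3\gtrsim\epsilon\nu^{1/4}$. The prefactor is therefore below $\sqrt\epsilon$ when $R$ and $\nu$ are large.

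Now sum Eq. (8) over the retained cells and use Eqs. (4) and (7). On the union of these cells,
$$S\lesssim(\epsilon\nu)^{-1/2}N+\sqrt\epsilon\,\|u\|.$$
For small $\epsilon$, Eq. (5) absorbs the last term. The omitted cells lie within $O(\delta)$ of a retained cell or of the wall, so Poincaré's inequality in $x$ controls them too. ∎

## III. IPR statistics for individual eigenstates

**Theorem.** *Fix $a,\sigma_0>0$, $r\ge1$ and $0<\theta<1$. There is a $c>0$ such that the following holds for all large $k$. Let*
$$k^{-1/5}\le\eta\le\tfrac14,\qquad f_0=\eta k^{-3/4},\qquad f_0\le f\le c\,\eta k^{-1/2}.$$
*Then there is a set of $\lambda\in[1-\eta,1]$, of relative measure at least $1-\theta$, on which*
$$\frac1{k^2}\sum_{k\le k_i\le2k,\ i\notin\mathcal D}(I_i^\Sigma)^r\;\ge\;c\,k^{r/2}f\left(\frac{f_0}{f}\right)^{4r-2}\tag{9}$$
*for every set $\mathcal D$ of at most $fk^2$ eigenstates.*

The interval contains of order $k^2$ states. Up to constants, the left side is thus a mean over states and $f$ is the fraction deleted. The set $\mathcal D$ may be chosen after inspecting the eigenfunctions. The ensemble may also shrink toward the circular stadium as $k$ grows.

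For fixed $\eta$ there are two main consequences.

1. After the deletion, the strip contributes $\gtrsim1/(kf)$ to the mean IPR. This is of order $k^{-1/4}$ when $f$ is any constant multiple of $k^{-3/4}$. It exceeds the symmetry effect by an unbounded factor whenever $f=o(k^{-1/2})$.
2. After deleting any $Ck^{5/4}$ states, the mean of $I_i^r$ is $\gtrsim k^{r/2-3/4}$, and so diverges for $r>3/2$. In particular, the root-mean-square deviation of the IPR from 2.16 grows at least as $k^{1/8}$.

### A. Simple explanation

A state whose weight on $\Phi_{nm}$ is $b$ has a Husimi peak covering about $\sqrt k$ of the $k$ Planck cells. Its IPR is therefore at least of order $\sqrt k\,b^2$.

The mean level spacing is of order one, and $\Phi_{nm}$ has a width of at most about $m^2/\sqrt k$. For $m\sim M\gg k^{1/4}$, each trial state is thus shared among at most $M^2/\sqrt k$ eigenstates. The $M$ trial states with $m\sim M$ carry total weight $M$, so deleting $M/4$ eigenstates removes at most a quarter of it. What remains has $\sum b^2\gtrsim\sqrt k/M$.

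The derivation supplies the width, the level density and the Husimi bound in turn.

### B. Derivation

Write $\kappa=\kappa_m$ and $\Phi=\Phi_{nm}$. Assume $\kappa^2\le\epsilon_1\nu$ for a small constant $\epsilon_1$, and $0<\Gamma\le\kappa$. The *window* is the interval $|E-E_{nm}|\le\Gamma$. Put $b_i=(u_i,\Phi)^2$, and define the form
$$Q(u,w)=A(u,w)-\kappa^2(u,w).$$
It measures the velocity of a level relative to $E_{nm}$ as $\lambda$ varies.

#### 1. Width of a resonance

**Lemma 2.**
$$\Big\langle\sum_{|E_i-E_{nm}|>\Gamma}b_i\Big\rangle_\lambda\lesssim\left(\frac{\kappa^2}{\Gamma\eta\sqrt\nu}\right)^{1/2}.$$

*Proof.* In Eq. (3) take $\zeta=\nu^2+\lambda\kappa^2+i\Gamma$. Let $\lambda$ range over the closed lower half-disk with center $\lambda_0=1-\eta/2$ and radius $\eta$.

Admissible functions have $\ell(w)=0$. Any solution $U$, with or without the source, therefore satisfies Eq. (4) with $N=2\|\partial_xU\|+(2\kappa^2+\Gamma)\|U\|/\sqrt\nu$. For small $\epsilon_1$ the second term of $N$ can be absorbed in Lemma 1, which yields
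$$\nu\|U\|^2+\sqrt\nu\,|\ell(U)|^2\lesssim A(U,U)\le2Q(U,U).\tag{10}$$
Setting $v=U$ in Eq. (3) gives
$$\operatorname{Im}W=|\operatorname{Im}\lambda|\,Q(U,U)+\Gamma\|U\|^2.\tag{11}$$
Without the source the left side is zero, so $U=0$. By the Fredholm alternative, $W$ exists and is holomorphic near the half-disk, with $\operatorname{Im}W>0$. Equations (10) and (11) give $|W|^2\lesssim|W|/(|\operatorname{Im}\lambda|\sqrt\nu)$. Hence $|W|\lesssim1/(\eta\sqrt\nu)$ at $\lambda=\lambda_0-i\eta/2$.

The function $\operatorname{Re}\sqrt{-iW}$ is harmonic and at least $|W|^{1/2}/\sqrt2$. Harmonic measure from $\lambda_0-i\eta/2$ has density $\gtrsim1/\eta$ on $[1-\eta,1]$. It follows that
$$\langle|W|^{1/2}\rangle_\lambda\lesssim(\eta\sqrt\nu)^{-1/2}.\tag{12}$$

For real $\lambda$, write $\Phi=g(x)e_n$ and let $\Xi=\cos(\pi mx/a)\,e_n$ in the rectangle and $\Xi=0$ in the cap. Put
$$\Psi=\Phi-\lambda g'(0)\,(U+W\,\Xi).$$
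This function is continuous at $x=0$, and the source in Eq. (3) cancels the kink of $\Phi$. Therefore
$$(H-\zeta)\Psi=-i\Gamma\Phi-\lambda g'(0)W\left[\lambda(\pi m/a)^2-\lambda\kappa^2-i\Gamma\right]\Xi.$$
The last term has norm $\lesssim\kappa^2|W|$, and $(\Psi,\Phi)=1+O(\kappa|W|)$. Apply $(H-\zeta)^{-1}$, pair with $\Phi$ and take the real part:
$$\sum_ib_i\,\frac{\Gamma^2}{(E_i-E_{nm})^2+\Gamma^2}=1+O(\kappa^2|W|/\Gamma).$$
The weight outside the window is thus $\lesssim\min(1,\kappa^2|W|/\Gamma)\le(\kappa^2|W|/\Gamma)^{1/2}$. Equation (12) completes the proof. ∎

#### 2. Number of levels in the window

The remainder in Weyl's law is far larger than the number we need, so a separate argument is required.

**Lemma 3.** *The $\lambda$-average of the number of levels in the window is $\lesssim1+\Gamma/\eta$.*

*Proof.* Dropping the condition $g(0)=\ell(u)$ enlarges the form domain by one dimension. It changes the number of levels in any interval by at most one. The decoupled channel has levels $\nu^2+\lambda(\pi j/a)^2$, of which $O(1)$ lie in the window. It remains to count the levels $\varepsilon_\alpha(\lambda)$ of the rest.

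Choose analytic branches with normalized eigenfunctions $v_\alpha$, and put $z_\alpha=\varepsilon_\alpha-E_{nm}$. Then $dz_\alpha/d\lambda=Q(v_\alpha,v_\alpha)$. This is positive in the window, since Eq. (10) applies to $v_\alpha$. The mean count is therefore
$$\frac1\eta\int_{-\Gamma}^\Gamma dz\sum_{z_\alpha(\lambda)=z}\frac1{Q(v_\alpha,v_\alpha)},\tag{13}$$
where the sum runs over all crossings of the value $z$. We show that this sum is $O(1)$.

Fix $z$, and let $\mathcal V$ be the span of the eigenfunctions at the crossings. Each branch crosses at most once, so $\dim\mathcal V\lesssim\nu^2$ by the Weyl upper bound. Each eigenfunction satisfies
$$\lambda Q(v_\alpha,w)+B(v_\alpha,w)-(\nu^2+z)(v_\alpha,w)=0.$$
Eigenfunctions at different values of $\lambda$ are consequently $Q$-orthogonal. So are distinct analytic branches at the same $\lambda$, by degenerate perturbation theory. Hence $Q$ is an inner product on $\mathcal V$. The sum in Eq. (13) is $\sum_j\mu_j$, where the $\mu_j$ are the eigenvalues of $\|u\|^2$ relative to $Q$.

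Let $\Lambda$ multiply each of these eigenfunctions by its value of $\lambda$. It is a contraction for $Q$. For $u\in\mathcal V$,
$$B(u,w)-\nu^2(u,w)=-A(\Lambda u,w)+\kappa^2(\Lambda u,w)+z(u,w).$$
Let $\mu=\max_j\mu_j$ and $Q(u,u)=1$. Then Eq. (4) holds with
$$N=(1+\kappa^2\mu)^{1/2}+(\kappa^2+\Gamma)(\mu/\nu)^{1/2}.$$
Lemma 1 gives $\nu\mu\lesssim N^2$. For small $\epsilon_1$ this forces $\mu\lesssim1/\nu$ and $N\lesssim1$. So Eq. (4) holds throughout $\mathcal V$ with $N\lesssim Q(u,u)^{1/2}$.

Next we claim that
$$\#\{j:\mu_j\ge t^{-2}\}\lesssim t^3/\nu\qquad(\sqrt\nu\le t\le\nu).\tag{14}$$
Use the cells of Lemma 1, now with $\delta=\epsilon/t$. In each cell with $h_J>0$ impose the following linear conditions: $g_J(h_J)=0$, and $g_J$ is orthogonal to each mode $e_j(y/h_J)$ with $|\nu_j^2/h_J^2-\nu^2|\le Lt^2$. For fixed $\epsilon$ and $L$ there are $O(t^3/\nu)$ conditions in all.

If Eq. (14) failed, some $u\ne0$ with $Q(u,u)\le t^2\|u\|^2$ would satisfy them all. Expand each $g_J$ in the remaining modes, and multiply each coefficient by the sign of $\nu_j^2/h_J^2-\nu^2$. Multiplying by $\rho_J$ and summing over cells gives an admissible $w$. Equation (4) then yields $Lt^2S^2\lesssim NS/\delta$. By Eq. (5),
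$$\|u\|\lesssim\left(\frac1{L\epsilon}+\epsilon\right)\frac Nt\lesssim\left(\frac1{L\epsilon}+\epsilon\right)\|u\|.$$
This is impossible for small $\epsilon$ and large $L$, which proves Eq. (14).

Finally, $\mu\lesssim1/\nu$ and Eq. (14) give
$$\sum_j\mu_j\lesssim\nu^{-1/2}+\int_{\sqrt\nu}^{\nu}\frac{t^3}{\nu}\,\frac{dt}{t^3}+\frac{\dim\mathcal V}{\nu^2}\lesssim1.\qquad∎$$

#### 3. From weight to Husimi intensity

**Lemma 4.** *Suppose that $\kappa$ is large, $E_i$ lies in the window and $b_i\ge1/k_i$. Then $I_i^\Sigma\gtrsim\sqrt{k_i}\,b_i^2$.*

*Proof.* Write $k=k_i$ and $K=(E_i-\nu^2)^{1/2}$. Then $K$ is large and $K\sigma\lesssim1$. In the rectangle, using physical lengths, the eigenfunction is $\sum_j\psi_j(q)e_j(y)$, where
$$(\partial_q^2+K^2)\psi_j=(\nu_j^2-\nu^2)\psi_j.$$
In particular, $\psi_n$ is a cosine of wavenumber $K$ with amplitude $\gtrsim\sqrt{b_i}$. On the wall, $\phi_i=\sum_je_j'(1)\psi_j$.

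Let $\chi\ge0$ be a fixed bump supported inside the straight wall. Then
$$\int Z_i(q,p)\chi(q)e^{-iKq}dq=\int\phi_i(q)\,e^{-iKq}\chi_p(q)\,dq,$$
where $\chi_p$ is the convolution of $\chi$ with $G(r)e^{-i(p-K)r}$. Each derivative of $\chi_p$ is $O(\sigma^{1/2})$. Outside a slightly larger interval of the wall, $\chi_p$ is smaller than any power of $1/k$. For $|p|<1/\sigma$ we have $|\int\chi_p|\gtrsim\sigma^{1/2}$.

Channel $n$ therefore contributes $\gtrsim k(\sigma b_i)^{1/2}$ in modulus. For $j\ne n$, each integration by parts with $\partial_q^2+K^2$ gains a factor
$$O\!\left(K/|\nu_j^2-\nu^2|\right)=O\!\left(k^{-1/2}/|j-n|\right).$$
The other channels are thus negligible. Hölder's inequality gives $\int|Z_i|^4dq\gtrsim k^4\sigma^2b_i^2$. Integrate over $|p|<1/\sigma$ and use Eqs. (1) and (2). ∎

#### 4. Proof of the theorem

Put $M=\lceil16fk\rceil$. Consider the pairs $(n,m)$ with $k\le\nu_n\le2k-1$ and $M<m\le2M$. Their number $\mathcal N$ satisfies $kM/4\le\mathcal N\lesssim kM$.

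Take $\Gamma=C_1M^2/(\eta\sqrt k)$. For $C_1$ large, Lemma 2 makes the mean weight outside each window at most $\theta/4$. The upper bound on $f$, with $c$ small, ensures that $\kappa_m^2\le\epsilon_1\nu_n$, that $\Gamma\le\kappa_m$, and that the windows are disjoint. The lower bound on $f$ ensures that $\Gamma/\eta\gtrsim1$ and that $M$ is large.

Let $\mathcal S$ be the set of states in these windows. For $i\in\mathcal S$, let $b_i$ be the weight on the trial state of its own window. Lemmas 2 and 3 and Markov's inequality show that, outside a set of $\lambda$ of relative measure $\theta$,
$$\sum_{i\in\mathcal S}b_i\ge\frac{\mathcal N}2,\qquad|\mathcal S|\lesssim\frac{\mathcal N\,\Gamma}{\eta}\lesssim\mathcal N\left(\frac f{f_0}\right)^2.$$

Deleting $\mathcal D$ removes weight at most $fk^2\le\mathcal N/4$. The states with $b_i<1/k$ carry only $O(k)$. The remaining set $\mathcal S'$ therefore carries at least $\mathcal N/8$. By Hölder's inequality,
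$$\sum_{i\in\mathcal S'}b_i^{2r}\ge\frac{(\mathcal N/8)^{2r}}{|\mathcal S|^{2r-1}}\gtrsim fk^2\left(\frac{f_0}f\right)^{4r-2}.$$
Lemma 4 now gives Eq. (9). ∎

## IV. Spectral localization

The theorem limits the number of deleted states. In practice one deletes every state whose bouncing-ball weight exceeds some cut. To treat that procedure we need the distribution of weights, and this requires information about the chaotic background. We now work with the circular stadium, $\lambda=1$, and let $b$ denote the total weight of a state in channel $n$ of the rectangle.

### A. Exact weights

At a real energy $E=\nu^2+K^2$, an eigenfunction has the form $g\,e_n-g'(0)U$, with $g=\cos K(x+a)$. Continuity at $x=0$ gives the quantization condition
$$W(E)=T(E),\qquad T(E)=\frac{\cot Ka}{K}.$$
The squared norm of the channel part is $g'(0)^2|T'|$. That of the rest is $g'(0)^2W'$, because $W'=\|U\|^2$. Evaluating $T'$ at a solution gives
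$$b=\frac{|T'|}{|T'|+W'}=\left[1+\frac{2K^2W'}{a(1+K^2W^2)+W}\right]^{-1}.\tag{15}$$
For any function $F$, it follows that
$$\sum_ib_iF(b_i)=\int dE\,|T'|\,\delta(W-T)\,F(b).\tag{16}$$

### B. The hypothesis

We first identify the scale of $W$. Expand the wave in the local modes $h^{-1/2}e_j(y/h)$. The derivative $\partial_x$ becomes $\partial_x-(h'/h)D$, where $D_{jj}=0$ and
$$D_{lj}=\frac{2(-1)^{l+j}\nu_l\nu_j}{\nu_j^2-\nu_l^2}.$$
Put $\xi=\sqrt\nu\,x$ and $\xi_+=\max(\xi,0)$. Near the junction and for channels near $n$, the operator $(H-\nu^2)/\nu$ tends to
$$-(\partial_\xi+\xi_+\tilde D)^2+\xi_+^2+2\pi(j-n),\qquad\tilde D_{lj}=\frac{(-1)^{j-l}}{\pi(j-l)}.$$
No parameter remains. The threshold channel thus couples to the open channels with strength of order one over a length $k^{-1/2}$, and $W$, which is a length, has this scale. Its poles are the levels of the rest. Their mean spacing is $\Delta=16\pi/\mathcal A$, where $\mathcal A=4a+\pi$ is the area. We accordingly assume:

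**(H)** For $0<E-\nu^2\lesssim k$, the pair $X=\sqrt k\,W$, $Y=\sqrt k\,W'$ may be averaged as a stationary random process in $E$. Its one-point distribution is independent of $k$, and $\langle(1+X^2)/Y\rangle$ is finite.

This applies the null hypothesis of [1] to the rest of the billiard only. It holds if the rest has Gaussian-orthogonal-ensemble (GOE) statistics and a coupling of the above size. The resulting widths, proportional to $m^2/\sqrt k$, have the form found in [7] for billiards with a corner.

### C. Distribution of weights

On each branch $(m-1)\pi<Ka<m\pi$, the function $T$ decreases from $+\infty$ to $-\infty$. Use $T$ as the integration variable in Eq. (16) and average with (H). The branch contributes $\langle F(b)\rangle$, with $b$ given by Eq. (15).

Take $F$ bounded and $O(b)$. For $K\lesssim\sqrt k$, Eq. (15) gives $b\lesssim\sqrt k(1+X^2)/(K^2Y)$. The branches with $m>Lk^{1/4}$ therefore contribute $O(k^{1/4}/L)$. On the other branches $KW\to0$, so that
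$$b\simeq\frac1{1+z^2},\qquad z=K\sqrt{2W'/a}.$$
Replace the sum over $m$ by $(a/\pi)\int dK$, and change to the variable $z$ at fixed $W'$. The background statistics factor out:
$$\Big\langle\sum_ib_iF(b_i)\Big\rangle\simeq N_0\int_0^\infty F\!\left(\frac1{1+z^2}\right)dz,\qquad N_0=\frac{a^{3/2}}{\pi\sqrt2}\,\langle Y^{-1/2}\rangle\,k^{1/4}.\tag{17}$$
The number of states per threshold with weight in $db$ is thus
$$dN=\frac{N_0}2\,\frac{db}{b^{5/2}(1-b)^{1/2}}.\tag{18}$$
In particular,
$$\Big\langle\sum_{b_i<b_0}b_i^2\Big\rangle\simeq N_0\arcsin\sqrt{b_0}.\tag{19}$$

Exactly half of $\sum b_i^2$ comes from states with $b<1/2$, which the overlap criterion of [7] would not count as bouncing-ball states. For a single state coupled to a background, the overlap distribution depends on the level statistics [12]. Here that dependence disappears from the shape of Eq. (18), because the ladder in $m$ scans all coupling strengths uniformly.

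For a GOE background, $N_0$ can be reduced to a property of the coupling. Write $X=X_0+\gamma\tan\varphi$, where $\gamma$ is the local coupling strength. The angle $\varphi$ is uniform. The one-channel delay time $\tau=2\,d\varphi/dE$ is independent of it, and $2\pi/(\Delta\tau)$ has a $\chi^2$ distribution with three degrees of freedom [13]. Since $Y=\gamma\tau/(2\cos^2\varphi)$, and the means of $|\cos\varphi|$ and $\chi_3$ are $2/\pi$ and $2\sqrt{2/\pi}$,
$$N_0=\frac4{\pi^3}\,a^{3/2}\Delta^{1/2}\langle\gamma^{-1/2}\rangle\,k^{1/4}.\tag{20}$$
The remaining average allows for slow modulation of $\gamma$ by the first few open channels.

### D. Quantitative contribution to the IPR

On the straight walls, the threshold channel gives $\phi=k\sqrt{b/a}\,\cos Kq$, with $q$ measured from the center of the wall. Since $K\sigma\sim k^{-1/4}$ is small, $|Z|^2\simeq2\sqrt\pi\,\sigma\,\phi^2e^{-\sigma^2p^2}$. Hence
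$$\int|Z|^4\,\frac{dq\,dp}{2\pi}\simeq\sqrt{2\pi}\,\sigma\int\phi^4dq=\frac{3\sqrt{2\pi}}{2a}\,\sigma k^4b^2.$$
As in [1], we treat the remainder of the state as a random wave. Then $\|\phi\|^2\simeq k^2[2b+(1-b)P/\mathcal A]$, and the IPR is raised by
$$I(b)\simeq\frac{3Pk\sigma}{\sqrt{2\pi}\,a}\,\frac{b^2}{[2b+(1-b)P/\mathcal A]^2}.\tag{21}$$
Cross terms with the random part are $O(b)$ on average. Each branch carries unit total weight and there are $O(\sqrt k)$ branches, so these terms add only $O(k^{-1/2})$ to the mean.

There are $\mathcal Ak/8$ states per threshold. Delete all those with $b>b_0$, and put $b=\sin^2\psi$ in Eq. (18). The excess of the mean IPR is
$$\delta I\simeq\frac{24P\sigma_0}{\sqrt{2\pi}\,a\mathcal A}\,\frac{N_0}{\sqrt k}\int_0^{\arcsin\sqrt{b_0}}\frac{d\psi}{[2\sin^2\psi+(P/\mathcal A)\cos^2\psi]^2}.\tag{22}$$

This is proportional to $k^{-1/4}$ for every fixed $b_0>0$. Under (H), the exponent of the theorem at $f\sim k^{-3/4}$ is therefore sharp for this mechanism. For $a=1$ the integral is 0.553 at $b_0=1$ and 0.333 at $b_0=1/2$. Removing every state that is mostly bouncing-ball leaves 60% of the effect.

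The derivation requires only $K\ll\sqrt k$, or $b_0\gg k^{-1/2}$, so the cut may decrease with $k$. For small $b_0$, Eq. (18) shows that the deleted fraction is $f\propto k^{-3/4}b_0^{-3/2}$, while $\delta I\propto k^{-1/4}b_0^{1/2}$. This has three consequences.

- Deleting a fraction of order $k^{-1/2}$, the scaling adopted in [1], leaves $\delta I\propto k^{-1/3}$.
- Deleting all states whose IPR exceeds a large fixed value corresponds to $b_0\propto k^{-1/4}$, and leaves $\delta I\propto k^{-3/8}$.
- The fraction of states with IPR above $I$ has the tail $k^{-3/8}I^{-3/4}$ for $1\ll I\ll\sqrt k$.

In the first two cases the excess still dominates the symmetry contribution $k^{-1/2}$.

## V. Conclusion

Symmetry lines are not the asymptotically dominant source of excess localization. For most slightly stretched stadia we have proved that the bouncing-ball strip contributes at least $k^{-1/4}$ to the mean IPR, and that the mean square IPR diverges. Both statements survive the deletion of any $O(k^{5/4})$ states. No deletion of $o(k^{3/2})$ states reduces the contribution of the strip to the order of the symmetry effect. Under (H), the weights form a continuum governed by Eq. (18), with no gap at which bouncing-ball states could be separated from chaotic ones. This supplies a mechanism of the kind left open in [1].

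Several points remain open.

- The theorem holds for most stretchings and does not single out the circular stadium.
- Equations (17)–(22) rest on (H), which we have not proved, and we have not computed $\gamma$.
- Equation (18) gives fewer nearly pure bouncing-ball states than predicted in [5,6]. The stadium widths computed in [7] at moderate energies also fall faster than $k^{-1/2}$. The theorem holds whichever scaling is correct.
- At $k\le200$, $k^{1/4}$ is below 4, so we do not claim a quantitative account of the residual discrepancy in [1].

The standard deviations of the IPR reported in [1] after removal of bouncing-ball states are 0.62, 0.65 and 0.80 near $k=20$, 100 and 200. Their failure to decrease is consistent with our results. A direct test would be a histogram of channel weights at higher energy, compared with Eq. (18).
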